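\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{kernelrule}{Step}

\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}
\newcommand{\WK}{\mathrm{WK[1]}}

\begin{document}

\title{\bf Cluster Editing with Zero Weights:\\
Linear Kernels and an Exponential Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighted {\sc cluster editing} problem has a linear kernel when all
weights are at least one. With weight zero allowed, it is equivalent to
{\sc edge multicut}. We prove a dichotomy between these two extremes. If
the pairs of weight zero contain no clique on $t+1$ vertices, then there
is a kernel with $14tk$ vertices, and for fixed $t$ the problem can be
solved in $2^{o(k)}n^{O(1)}$ time provided that {\sc 3-sat} has a
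subexponential algorithm. Without such a restriction, the problem has no
$2^{o(k)}n^{O(1)}$-time algorithm unless $\FPT=\Wone$, and it is
$\WK$-complete. This classifies all subgraph-closed restrictions on the
pairs of weight zero. The lower bounds hold for {\sc edge multicut} on
planar graphs of treewidth two, and they do not use the Exponential Time
Hypothesis. We also characterize the single forbidden induced subgraphs
that yield a polynomial kernel.
\end{abstract}

\section{Introduction}

Data to be clustered are seldom complete. For some pairs of objects there
is evidence that they belong together, for some there is evidence against
it, and for the others there is none. A pair of the last kind should cost
nothing, wherever its two objects are placed. This leads to the general
form of {\sc cluster editing}, also known as {\sc correlation clustering}
\cite{BBC,DEFI} and, for weights $0$ and $1$, as {\sc fuzzy cluster
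editing} \cite{BFHMPR}. Let $V^2$ denote the set of unordered pairs of
vertices.

\begin{quote}
(Weighted) {\sc cluster editing}: The input is a graph $G=(V,E)$, a
function $\pi:V^2\to\{0,1,2,\dots\}\cup\{+\infty\}$, and an integer $k$
in unary. Can $V$ be partitioned into clusters so that the edges between
different clusters and the non-adjacent pairs inside clusters have total
weight at most $k$?
\end{quote}
The pairs of weight zero form the {\it zero graph} of the instance, and
the other pairs form its {\it support graph}.

Most of what is known concerns instances with no pair of weight zero. Cao
and Chen \cite{CC} used edge cuts to give them a kernel with $2k$
vertices. This improved the quadratic kernel of B\"ocker et
al.~\cite{BBBT} and matched the unweighted bound of Chen and Meng
\cite{CM}. Cao and Chen also conjectured that {\sc cluster editing} has a
subexponential algorithm. In this paper, {\it subexponential} means a
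running time of $2^{k/g(k)}n^{O(1)}$ for a computable, nondecreasing and
unbounded function $g$. For {\sc 3-sat} the number of clauses takes the
place of $k$.

The conjecture implies that {\sc 3-sat} is subexponential
\cite{FKPPV,KU}, so it contradicts the Exponential Time Hypothesis (ETH).
However, manuscripts released in 2026 by OpenAI and by Anthropic report
subexponential algorithms for {\sc 3-sat}; see the account in
\cite{KPSXZ}. From such an algorithm, Firbas and Sorge \cite{FS} and Kundu
et al.~\cite{KPSXZ} derived the conjecture for unweighted graphs. These
reports also call into question all lower bounds that rest on ETH alone.

With zero weights, the problem is equivalent to {\sc edge multicut}
\cite{DEFI}, which asks for at most $k$ edges whose deletion disconnects
each of a given list of vertex pairs. That problem is fixed-parameter
tractable \cite{BDT,MR}, and the fastest published algorithm takes
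$k^{O(k)}n^{O(1)}$ time \cite{CLLPTX}. It has no polynomial kernel unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$ \cite{CKPPW}. Between the two
extremes, Bodlaender et al.~\cite{BFHMPR} gave a kernel with $O(k^2+r)$
vertices when the zero graph has a vertex cover of size $r$. Garvardt and
Komusiewicz \cite{GK} recently obtained $30k^3d$ vertices when it is
$d$-degenerate, and $30k^2c^2$ vertices when it is $c$-closed.

Our main result determines how far the linear kernel and the conjecture of
Cao and Chen extend. The class $\WK$ in its statement was introduced by
Hermelin et al.~\cite{HKSWW}. A $\WK$-hard problem has no polynomial
kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, and it has no
polynomial Turing kernel unless all problems in $\WK$ have one.

\begin{theorem}\label{thm:main}
Let $\mathcal Z$ be a class of graphs closed under taking subgraphs.
Consider weighted {\sc cluster editing} on the instances whose zero graph
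is in $\mathcal Z$.
\begin{enumerate}
\item If some graph is not in $\mathcal Z$, then the problem has a kernel
  with $O(k)$ vertices, and it is subexponential if {\sc 3-sat} is.
\item Otherwise, the problem is $\WK$-complete, and it is not
  subexponential unless $\FPT=\Wone$.
\end{enumerate}
\end{theorem}

The second part is a consequence of the following result.

\begin{theorem}\label{thm:multicut}
{\sc Edge multicut} is $\WK$-complete, and it is not subexponential unless
$\FPT=\Wone$. The same holds for {\sc cluster editing} with weights $0$
and $1$. Both statements remain true when $G$ is planar and has treewidth
two.
\end{theorem}

Thus the conjecture of Cao and Chen fails for general weights unless
$\FPT=\Wone$, whatever the fate of ETH. To our knowledge,
Theorem~\ref{thm:multicut} is the first result that excludes a
subexponential algorithm for {\sc edge multicut} under this assumption,
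and the first evidence against a polynomial Turing kernel for it.

\paragraph{Our contribution.} Besides the lower bounds, we prove the
following.
\begin{enumerate}
\item If every clique of the zero graph has at most $t$ vertices, there is
  a kernel with $14tk$ vertices (Section~\ref{sec:kernel}). Its running
  time is a polynomial independent of $t$. For $d$-degenerate zero graphs,
  this replaces the bound $30k^3d$ of \cite{GK} by $14(d+1)k$.
\item For fixed $t$, these instances are subexponential if {\sc 3-sat} is
  (Section~\ref{sec:subexp}). This is our only result that depends on the
  complexity of {\sc 3-sat}, and the condition is necessary already in the
  unweighted case \cite{FKPPV,KU}.
\item Excluding an induced subgraph $H$ from the support graph gives a
  polynomial kernel when $H$ is a disjoint union of paths. For every other
  $H$, both lower bounds persist (Section~\ref{sec:induced}).
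\end{enumerate}

\section{Cutting Lemmas}\label{sec:cut}

It is convenient to let each pair carry two nonnegative integer weights.
A {\it clustering}, that is, a partition of $V$, pays $\pi^+(u,v)$ if it
separates $u$ from $v$, and pays $\pi^-(u,v)$ otherwise. The pair is an
{\it edge} if $\pi^+(u,v)>0$, a {\it conflict} if $\pi^-(u,v)>0$, and a
{\it zero pair} if it is neither. An instance is {\it ordinary} if no pair
is both an edge and a conflict; these are the instances of the
introduction. Weights larger than $k$ can be replaced by $k+1$, so we may
assume them finite. Paths, neighbors and connectivity refer to the graph
$G$ formed by the edges.

For $X\subseteq V$, let $\gamma(X)$ be the total $\pi^+$-weight of the
pairs with exactly one vertex in $X$. Let $\nu(X)$ be the total
$\pi^-$-weight of the pairs inside $X$. Put
\[
 \sigma(X)=\gamma(X)+\nu(X),\qquad \kappa(X)=\gamma(X)+2\nu(X).
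\]
The cost of a clustering is $\frac12\sum_C\kappa(C)$, where $C$ ranges
over its clusters. Splitting a cluster into its connected components does
not increase the cost, so some optimal clustering has only connected
clusters. Denote by $\omega(X)$ the optimal cost of the instance induced
by $X$. For $u\ne v$, let $\lambda(u,v)$ be the minimum of $\gamma(X)$
over all sets $X$ that contain $u$ but not $v$.

As in \cite{BBBT}, to {\it merge} $u$ and $v$ is to replace them by one
vertex and to decrease $k$ by $\pi^-(u,v)$. Both weights between the new
vertex and a third vertex are the sums of the corresponding old weights.
The clusterings of the new instance correspond to the old clusterings that
keep $u$ and $v$ together, with costs smaller by $\pi^-(u,v)$. The new
zero graph is isomorphic to a subgraph of the old one. We reject whenever
$k$ becomes negative.

Our first lemma applies the argument behind the cutting lemma of \cite{CC}
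to a set that need not be dense.

\begin{lemma}\label{lem:cutting}
If $u\in B$ and $\lambda(u,v)>\frac32\sigma(B)$, then every optimal
clustering keeps $u$ and $v$ together.
\end{lemma}

\begin{proof}
Since $\lambda(u,v)>\gamma(B)$, we have $v\in B$. Suppose that a
clustering has a cluster $C$ with $u\in C$ and $v\notin C$. Let $x$ be the
$\pi^+$-weight between $B\cap C$ and $B\setminus C$. Each of these two
sets contains exactly one of $u$ and $v$, so
\[
 2\lambda(u,v)\le\gamma(B\cap C)+\gamma(B\setminus C)=2x+\gamma(B).
\]
Hence $x\ge\lambda(u,v)-\gamma(B)/2>\sigma(B)$. The clustering pays at
least $x$ inside $B$, and at least $\omega(V\setminus B)$ inside
$V\setminus B$. Making $B$ a cluster and solving $V\setminus B$ optimally
costs only $\sigma(B)+\omega(V\setminus B)$. Thus the clustering is not
optimal.
\end{proof}

In \cite{CC} the set to be cut off is a closed neighborhood. With zero
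pairs, a good set may reach far beyond the neighborhood of $u$. We find
one by standard threshold rounding.

\begin{lemma}\label{lem:ball}
Given a vertex $u$, we can find in polynomial time a set $B_u\ni u$ such
that $\sigma(B_u)\le2\sigma(X)$ for every set $X\ni u$.
\end{lemma}

\begin{proof}
By linear programming, minimize
\[
 \sum_{\{v,w\}\in V^2}\Big(\pi^+(v,w)\,|y_v-y_w|
   +\pi^-(v,w)\max\{0,1-y_v-y_w\}\Big)
\]
over all $y\in[0,1]^V$ with $y_u=0$. The indicator vector of
$V\setminus X$ has value $\sigma(X)$, so the optimum is at most
$\sigma(X)$ for every $X\ni u$.

Take an optimal $y$, choose $r$ uniformly from $[0,\frac12)$, and let
$B=\{v:y_v\le r\}$. A pair $\{v,w\}$ has exactly one vertex in $B$ with
probability at most $2|y_v-y_w|$. It lies inside $B$ with probability
\[
 \max\{0,1-2\max(y_v,y_w)\}\le\max\{0,1-y_v-y_w\}.
\]
So the expectation of $\sigma(B)$ is at most twice the optimum. There are
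at most $|V|$ possible sets $B$, and we take the best.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $X$ be a nonempty set with $\lambda(u,v)\le c$ for all distinct
$u,v\in X$. Then the edges inside $X$ have total $\pi^+$-weight at most
$c(|X|-1)$.
\end{lemma}

\begin{proof}
If $|X|\ge2$, a minimum cut between two vertices of $X$ divides $X$ into
two nonempty parts, with weight at most $c$ between them. Apply induction
to both parts.
\end{proof}

The last lemma returns us to ordinary instances.

\begin{lemma}\label{lem:ordinary}
An instance with $N\ge1$ vertices can be transformed in polynomial time
into an equivalent ordinary instance on the same vertices, with no zero
pair and with all numbers at most $N^2(k+1)$.
\end{lemma}

\begin{proof}
For each pair, subtract the smaller of its two weights from both weights
and from $k$. Then cap all weights at $k+1$. Multiply them by $N^2$, turn
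every zero pair into a conflict of weight $1$, and take $N^2(k+1)-1$ as
the new parameter. The new conflicts contribute less than $N^2$ to any
clustering, so the answer is unchanged.
\end{proof}

\section{The kernelization algorithm}\label{sec:kernel}

In this section and the next, every clique of the zero graph has at most
$t$ vertices. By Tur\'an's theorem, any $r$ vertices then span at least
\begin{equation}\label{eq:turan}
 \frac r2\Big(\frac rt-1\Big)
\end{equation}
pairs that are not zero pairs. A large cluster of small cost therefore has
many edges, and so two of its vertices are highly connected. The first
step below merges such vertices.

\begin{kernelrule}\label{step:merge}
If $\lambda(u,v)>\frac32\sigma(B_u)$ for two distinct vertices $u$ and
$v$, where $B_u$ is given by Lemma~\ref{lem:ball}, then merge $u$ and $v$.
\end{kernelrule}

\begin{kernelrule}\label{step:isolated}
If a vertex is incident to no edge, then delete it.
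\end{kernelrule}

Step~\ref{step:merge} is safe by Lemma~\ref{lem:cutting}.
Step~\ref{step:isolated} is safe because the vertex can form its own
cluster at no cost. Neither step increases $k$ or the clique number of the
zero graph.

\paragraph{The Rule.} Apply Steps~\ref{step:merge} and~\ref{step:isolated}
until neither applies.

\medskip
Each application removes a vertex, so the rule runs in polynomial time.

\begin{lemma}\label{lem:bound}
A reduced instance that has a clustering of cost at most $k$ has at most
$14tk$ vertices.
\end{lemma}

\begin{proof}
Take an optimal clustering with connected clusters, and let $C$ be one of
them. Since Step~\ref{step:merge} does not apply, all distinct $u,v\in C$
satisfy
\[
 \lambda(u,v)\le\tfrac32\sigma(B_u)\le3\sigma(C).
\]
Suppose that $\sigma(C)=0$. Then $C$ contains no edge, so it is a single
vertex. This vertex has no incident edge because $\gamma(C)=0$, and
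Step~\ref{step:isolated} would apply. Hence $\sigma(C)\ge1$.

By Lemma~\ref{lem:sparse}, the set $C$ contains at most
$3\sigma(C)(|C|-1)$ edges. It also contains at most $\nu(C)\le\sigma(C)$
conflicts. So at most $3\sigma(C)|C|$ of its pairs are not zero pairs.
Comparing this with (\ref{eq:turan}) gives
\[
 |C|\le t\,(6\sigma(C)+1)\le7t\,\sigma(C).
\]
Finally, $\sum_C\sigma(C)\le\sum_C\kappa(C)\le2k$.
\end{proof}

We reject a reduced instance with more than $14tk$ vertices, and otherwise
we apply Lemma~\ref{lem:ordinary}. The output has size polynomial in $tk$,
and its zero graph has no edges.

If a subgraph-closed class $\mathcal Z$ omits a graph on $t+1$ vertices,
then no member of $\mathcal Z$ has a clique on $t+1$ vertices. This proves
the kernel bound of Theorem~\ref{thm:main}.

\section{The subexponential algorithm}\label{sec:subexp}

We follow the plan of \cite{FS,KPSXZ}, which is to branch into few
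formulas of linear size. Our branching works on vertices, and it relies on
the linear kernel. After merging, the expensive clusters will contain so
few vertices that they can be guessed and solved by dynamic programming.
The other clusters will have bounded size.

\begin{lemma}\label{lem:sat}
For all integers $t\ge1$ and $q\ge2$ there is a computable constant
$c=c(t,q)$ with the following property. An instance can be reduced, in
time $c\cdot2^{O(k\log(qt)/q)}n^{O(1)}$, to a list of at most
$(10qt)^{8k/q}$ formulas in 3-CNF with at most $ck$ clauses each. The
instance has a clustering of cost at most $k$ if and only if one of the
formulas is satisfiable.
\end{lemma}

\begin{proof}
Apply the rule of Section~\ref{sec:kernel}, without
Lemma~\ref{lem:ordinary}. We may assume that $1\le|V|\le14tk$. We keep the
letter $k$ for the original parameter. The number of subsets of $V$ of
size at most $4k/q$ is at most $(3.5\,eqt)^{4k/q}\le(10qt)^{4k/q}$. The
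algorithm runs through all choices of two such sets, $H$ and $D$, as
follows.

\begin{enumerate}
\item Choose $H$. Call two vertices outside $H$ {\it linked} if they have
  at least $2q$ common neighbors. Merge each connected component of this
  relation into a single vertex. Let $V'$ be the new vertex set and $k'$
  the current parameter.
\item Choose $D\subseteq V'$. Compute $\omega(D)$ in time
  $3^{|D|}n^{O(1)}$ by the usual recurrence over subsets, and put
  $k''=k'-\gamma(D)-\omega(D)$.
\item Consider the instance induced by $V'\setminus D$. Put $s=16qt^2$ and
  $f=8q^2t^2$. Discard the choice if $k''<0$ or some vertex has at least
  $s+f$ neighbors in this instance. Otherwise, call a set $C$ a {\it
  candidate} if it is connected, $|C|\le s$, and $\kappa(C)<f$ in this
  instance. Output a formula stating that some candidates partition
  $V'\setminus D$ and have $\sum_C\kappa(C)\le2k''$.
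\end{enumerate}

The degrees in the last step are bounded in terms of $t$ and $q$, and
hence so is the number of candidates containing any one vertex. With one
variable for each candidate, the partition condition has a circuit of size
$O_{t,q}(k)$. The sum of $O_{t,q}(k)$ bounded integers is computed by a
balanced tree of adders, also of size $O_{t,q}(k)$. Introducing a variable
for each gate gives the formula.

A satisfying assignment, together with an optimal clustering of $D$, gives
a clustering of cost at most $k'$ of the merged instance. So the input is
a yes-instance.

Conversely, suppose that the input is a yes-instance. Fix an optimal
clustering of the reduced instance with connected clusters. The {\it load}
of a vertex is the total weight that this clustering pays for pairs
containing the vertex. The loads in a cluster $C$ add up to $\kappa(C)$,
and all loads add up to at most $2k$. Let $H$ be the set of vertices of
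load at least $q$. Then $|H|\le2k/q$.

Two linked vertices lie in the same cluster. Otherwise, each of their
common neighbors would be separated from at least one of them, and their
two loads would add up to at least $2q$. (This is the common-neighbor
argument of Gramm et al.~\cite{GGHN}.) So the clustering survives the
merging.

We claim that, for each cluster $C$, the set $C\setminus H$ is merged into
fewer than $8qt^2$ vertices. Choose one original vertex from each merged
component in $C\setminus H$. Let $R$ be the resulting set and $r=|R|$, and
suppose that $r\ge8qt^2$. Each vertex of $R$ is in at most $q-1$ conflicts
inside $C$. By (\ref{eq:turan}), the average degree $d$ of $G[R]$ is thus
at least $r/t-q$. It follows that
\[
 d-1\ge r/t-2q\ge r/(2t).
\]
No two vertices of $R$ are linked. Counting paths with two edges in
$G[R]$, and using convexity, we get $r\,d(d-1)\le(2q-1)\,r(r-1)$.
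Therefore
\[
 \frac{r^2}{4t^2}\le d(d-1)<2qr,
\]
which contradicts $r\ge8qt^2$. This proves the claim.

Call a cluster {\it expensive} if $\kappa(C)\ge f$ before the merging.
There are at most $2k/f$ expensive clusters. Let $D\subseteq V'$ be their
union after the merging. By the claim,
\[
 |D|\le|H|+8qt^2\cdot\frac{2k}{f}\le\frac{4k}{q}.
\]
Any other cluster has fewer than $f/q=8qt^2$ vertices in $H$, and hence
fewer than $s$ vertices after the merging. Its value $\kappa(C)$ stays
below $f$, so each of its vertices has fewer than $s+f$ neighbors. These
clusters are therefore candidates, and they partition $V'\setminus D$.

The clustering pays $\gamma(D)$ between $D$ and $V'\setminus D$, and at
least $\omega(D)$ inside $D$. So it pays at most $k''$ inside
$V'\setminus D$. Hence this choice of $H$ and $D$ is not discarded, and
its formula is satisfiable.
\end{proof}

Now fix $t$, and suppose that {\sc 3-sat} can be solved in time
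$2^{m/g(m)}m^{O(1)}$ on $m$ clauses. Choose a nondecreasing, unbounded,
polynomial-time computable function $q=q(k)$ that grows so slowly that
$q\cdot c(t,q)\le\min\{g(k),k\}$ for all large $k$. Pad each formula to
$c(t,q)k\ge k$ clauses. It can then be solved in time $2^{k/q}k^{O(1)}$.
The total time is $2^{O(k\log(qt)/q)}n^{O(1)}$, which is subexponential.
This completes the proof of the first part of Theorem~\ref{thm:main}.

\section{On unrestricted zero weights}\label{sec:lower}

The {\sc multicolored clique} problem asks whether a graph $\Gamma$, with
its vertices partitioned into $V_1,\dots,V_h$, has a clique that meets
every class. It is $\Wone$-complete with parameter $h$. It is
$\WK$-complete with parameter $h\log|V(\Gamma)|$ \cite{HKSWW}. The latter
completeness is under {\it polynomial parameter transformations}, that is,
polynomial-time reductions that increase the parameter at most
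polynomially.

We reduce from this problem with a parameter that is {\it linear} in
$\log|V(\Gamma)|$. A long path selects an edge of $\Gamma$ by the position
at which it is cut, and this costs only $1$. Selection along a chain also
underlies the kernel lower bound of Cygan et al.~\cite{CKPPW}. The new
ingredient is a way to read the bits of a selected position, at a constant
cost per bit. This allows many selections to be compared with one another.

\begin{lemma}\label{lem:reduction}
Let $h\ge2$ and $L=\lceil\log_2|V(\Gamma)|\rceil\ge1$. In polynomial time,
an instance of {\sc multicolored clique} can be transformed into an
equivalent instance of weighted {\sc cluster editing} with
\[
 k=\binom h2(6L+1).
\]
The graph $G$ consists of internally disjoint paths between two vertices.
All edges have weight $1$ or $2$, and all conflicts have weight $+\infty$.
\end{lemma}

\begin{proof}
Name the vertices of $\Gamma$ by distinct strings of $L$ bits. For every
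two-element set $p=\{i,j\}\subseteq\{1,\dots,h\}$, list the edges between
$V_i$ and $V_j$ as $e_{p,1},\dots,e_{p,m}$. We may assume that no list is
empty. By repeating entries, we may assume that all lists have the same
length $m\ge2$.

Create two vertices $a$ and $b$. For every $p$, create a {\it selector
path}
\[
 a=s_0,\ s_1,\ \dots,\ s_m=b,
\]
all of whose edges have weight $1$. For every $p$, every $i\in p$, every
$\ell\in\{1,\dots,L\}$ and every $\beta\in\{0,1\}$, create a {\it test
path} $T(p,i,\ell,\beta)$ with vertices
\[
 b,\ x_0,\ x_1,\ \dots,\ x_m,\ a.
\]
Its first and last edges have weight $1$. For $1\le z\le m$, the edge
$x_{z-1}x_z$ has weight $1$ if the end of $e_{p,z}$ in $V_i$ has $\ell$th
bit $\beta$, and has weight $2$ otherwise. Different paths share only $a$
and $b$. Note that selector paths are indexed from $a$, and test paths
from $b$.

The following pairs are conflicts of weight $+\infty$. None of them is an
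edge.
\begin{enumerate}
\item[(C1)] The pair $\{a,b\}$.
\item[(C2)] The pairs $\{s_j,x_j\}$ for $0\le j\le m$, where $s_j$ is on
  the selector path of $p$ and $x_j$ is on any test path
  $T(p,i,\ell,\beta)$.
\item[(C3)] The pair formed by the vertex $x_0$ of $T(p,i,\ell,0)$ and the
  vertex $x_0$ of $T(p',i,\ell,1)$, for all $i$ and $\ell$ and all $p,p'$
  containing $i$. We allow $p=p'$.
\end{enumerate}
All remaining pairs are zero pairs.

Suppose first that $\Gamma$ has a multicolored clique, with edges
$e_{p,z_p}$. Delete the edge $s_{z_p-1}s_{z_p}$ from the selector path of
$p$. Call $T(p,i,\ell,\beta)$ {\it true} if $\beta$ is the $\ell$th bit of
the clique vertex in $V_i$. From a true test path, delete
$x_{z_p-1}x_{z_p}$, which has weight $1$. From every other test path,
delete the first and the last edge. The deleted weight is $1+2L(1+2)$ for
each $p$, and $k$ in total.

Take the connected components of what remains as the clusters. They are
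the component of $a$, the component of $b$, and the interiors of the test
paths that are not true. No conflict lies inside such an interior. On the
selector path of $p$, the vertex $s_j$ is with $a$ exactly when $j<z_p$.
On a true test path for $p$, the vertex $x_j$ is with $a$ exactly when
$j\ge z_p$. So the pairs (C1) and (C2) are separated. In each pair (C3),
one of the two test paths is not true, so these pairs are separated too.
The clustering has cost $k$.

Conversely, take a clustering of cost at most $k$. It separates all
conflicts. By (C1), it cuts at least one edge of every path. Call a path
{\it cheap} if the weight cut on it is exactly $1$. Any other path costs
at least $2$. A cheap path has exactly one cut edge, so each of its
vertices is in the cluster of $a$ or in that of $b$.

Consider a cheap test path. By (C2) with $j=0$, its vertex $x_0$ is not
with $a$, and so it is with $b$. By (C2) with $j=m$, its vertex $x_m$ is
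with $a$. Hence the cut edge is $x_{z-1}x_z$ for some $1\le z\le m$.
Moreover, (C3) implies:
\begin{equation}\label{eq:exclusive}
 T(p,i,\ell,0)\text{ and }T(p',i,\ell,1)\text{ are never both cheap.}
\end{equation}
Taking $p=p'$, we see that the two test paths of each triple $(p,i,\ell)$
together cost at least $3$. Each selector path costs at least $1$. These
lower bounds add up to $k$, so all of them are attained. Thus every
selector path is cheap, and every triple $(p,i,\ell)$ has exactly one
cheap test path.

Let the selector path of $p$ be cut at $s_{z_p-1}s_{z_p}$, and let a cheap
test path $T(p,i,\ell,\beta)$ be cut at $x_{z-1}x_z$. If $z<z_p$, then
$s_z$ and $x_z$ are both with $a$. If $z>z_p$, then $s_{z_p}$ and
$x_{z_p}$ are both with $b$. Either case contradicts (C2), so $z=z_p$.
Since the cut edge has weight $1$, the end of $e_{p,z_p}$ in $V_i$ has
$\ell$th bit $\beta$.

By (\ref{eq:exclusive}), this bit is the same for all $p$ containing $i$.
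This holds for every $\ell$, so all the edges $e_{p,z_p}$ with $i\in p$
have the same end in $V_i$. These $h$ ends form a multicolored clique.
\end{proof}

To show that $\WK$ is the right class, we also reduce in the opposite
direction.

\begin{lemma}\label{lem:member}
Weighted {\sc cluster editing} is in $\WK$.
\end{lemma}

\begin{proof}
Let $n=|V|$. If $\log n\ge k^3$, we solve the instance in polynomial time,
using the reduction of \cite{DEFI} and the $2^{O(k^3)}n^{O(1)}$-time
algorithm for {\sc edge multicut} of \cite{MR}. So assume that
$\log n<k^3$. Delete the components of $G$ that contain no conflict. Each
remaining component forces a cost of at least $1$, so we may assume that
at most $k$ remain.

List the vertices in a preorder of a rooted spanning forest of $G$. Every
subtree is then an interval of the list. A clustering of cost at most $k$
cuts at most $k$ edges of the forest. Break the list at the start of each
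tree, and at both ends of the subtree below each cut edge. This gives at
most $3k$ intervals, each contained in one cluster.

The instance is therefore equivalent to the following system of
constraints. Its variables are the endpoints of $3k$ consecutive, possibly
empty, intervals that cover the list, and a cluster label in
$\{1,\dots,3k\}$ for each interval. The cost inside an interval, or
between two intervals, is determined by at most four endpoints and two
labels. Enumerate these $O(k^2)$ costs, and introduce a variable in
$\{0,\dots,k\}$ for each of their partial sums. This yields $O(k^2)$
constraints, each on at most eight variables with $O(n+k)$ values.

Create one class of vertices for each constraint, consisting of its
satisfying assignments. Join two assignments from different classes if
they agree on their common variables. This is an equivalent instance of
{\sc multicolored clique} of polynomial size. Its parameter is
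$O(k^2\log(n+k))=k^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multicut}]
Start with the instance of Lemma~\ref{lem:reduction}. Give every edge of
weight $2$ weight $1$, and add a new vertex joined to both of its ends by
edges of weight $1$. Separating these ends still costs $2$. Reading the
conflicts as the pairs to be disconnected, we get an equivalent unweighted
instance of {\sc edge multicut}.

To obtain weights $0$ and $1$ for {\sc cluster editing}, turn each
conflict $\{u,v\}$ into a zero pair and add $k+1$ new vertices. Each of
them has an edge of weight $1$ to $u$, a conflict of weight $1$ with $v$,
and only zero pairs otherwise. They cost $k+1$ if $u$ and $v$ are
together, and can be placed at no cost otherwise.

In both cases $k$ is unchanged. The graph is series-parallel, possibly
with pendant vertices added, so it is planar and has treewidth at most
two. Since $L\le k\le4h^2L$, both reductions are polynomial parameter
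transformations. Together with Lemma~\ref{lem:member}, this gives
$\WK$-completeness.

Now suppose that one of the two problems can be solved in time
$2^{k/g(k)}n^{O(1)}$, where $g$ is computable, nondecreasing and
unbounded. If $g(L)\ge4h^2$, then
\[
 2^{k/g(k)}\le2^{4h^2L/g(L)}\le2^L\le2|V(\Gamma)|,
\]
and we decide {\sc multicolored clique} in polynomial time. Otherwise $L$,
and hence $|V(\Gamma)|$, is bounded by a computable function of $h$, and
we use brute force. Thus {\sc multicolored clique} is fixed-parameter
tractable with parameter $h$, and $\FPT=\Wone$.
\end{proof}

The trade-off in the last paragraph is a familiar one. Kundu et
al.~\cite{KPSXZ} prove barriers of this kind for {\sc connected vertex
cover} and {\sc min-weight 3-sat}. The second part of
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:multicut} and
Lemma~\ref{lem:member}.

\section{On forbidden induced subgraphs}\label{sec:induced}

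Large cliques of zero pairs are not always harmful, as the kernel for
$c$-closed zero graphs shows \cite{GK}. We now give a common reason for
the existence of both kernels of \cite{GK}.

\begin{theorem}\label{thm:induced}
Fix a graph $H$ with at least three vertices. Consider weighted {\sc
cluster editing} on the ordinary instances whose support graph has no
induced copy of $H$. If $H$ is a disjoint union of paths, then the problem
has a polynomial kernel. Otherwise, it is $\WK$-complete, and it is not
subexponential unless $\FPT=\Wone$.
\end{theorem}

If the zero graph is $d$-degenerate, then the support graph has no induced
path on $2d+3$ vertices. If the zero graph is $c$-closed, that is, any two
of its non-adjacent vertices have fewer than $c$ common neighbors, then
the support graph has no induced path on $c+3$ vertices. So both cases
fall under the following lemma. Its proof uses sunflowers to preserve all
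small hitting sets, in the spirit of the full kernels of Damaschke
\cite{Dam}.

\begin{lemma}\label{lem:paths}
For each fixed $t\ge3$, the ordinary instances whose support graph has no
induced path on $t$ vertices have a kernel with $k^{O(t)}$ vertices.
\end{lemma}

\begin{proof}
Call a cycle of the support graph {\it bad} if exactly one of its pairs is
a conflict. Every clustering pays for a pair in each bad cycle. A chord
divides a bad cycle into two shorter cycles, one of which is bad. So a
shortest bad cycle is induced, and it has at most $t$ vertices.

Repeatedly remove the vertices of a shortest bad cycle, and collect them
in a set $W$. If this happens more than $k$ times, reject. Otherwise
$|W|\le tk$, and no component of $G-W$ contains a conflict. Hence a
shortest path in any connected induced subgraph of $G-W$ is an induced
path of the support graph, and it has fewer than $t$ vertices.

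Call a path {\it short} if it has at most $2t$ edges. For $w,w'\in W$,
define two families of sets of pairs.
\begin{itemize}
\item For $w\ne w'$, the family $\mathcal A(w,w')$ consists of the edge
  sets of the short paths from $w$ to $w'$.
\item A member of $\mathcal B(w,w')$ consists of a conflict $\{x,y\}$, the
  edges of a short path from $w$ to $x$, and the edges of a short path
  from $w'$ to $y$. Here $w=w'$ is allowed.
\end{itemize}
All members have at most $\delta=4t+1$ pairs, and they can be listed in
polynomial time.

By the sunflower lemma \cite{ER}, a family with more than
$\delta\cdot\delta!\,(k+1)^\delta$ such members contains $k+2$ members
whose pairwise intersections are all equal. They can be found in
polynomial time. Deleting one of them does not change the hitting sets of
size at most $k$. Reduce every family in this way until it has at most
$\delta\cdot\delta!\,(k+1)^\delta$ members. Let $Y$ be the union of all
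remaining members, so that $|Y|=k^{O(t)}$.

Suppose that the optimal cost is at most $k$, and fix an optimal
clustering with connected clusters. Let $S$ be the set of edges and
conflicts for which it pays, so $|S|\le k$. The set $S$ hits every member
of $\mathcal A(w,w')$ if $w$ and $w'$ are separated. It hits every member
of $\mathcal B(w,w')$ if they are together. Also, if a cluster meets $W$,
then each of its vertices reaches $W$ inside the cluster by a path with
fewer than $t$ edges.

We claim that every edge $uv\in S$ is in $Y$. Let $u\in C$ and $v\in C'$,
where $C$ and $C'$ are different clusters. There is a conflict $\{x,y\}$
with $x\in C$ and $y\in C'$, since otherwise uniting the two clusters
would lower the cost. As $C\cup C'$ is connected and contains a conflict,
it meets $W$. By symmetry, assume that $C$ does.

If $C'$ also meets $W$, then there is a short path from some
$w\in W\cap C$ to some $w'\in W\cap C'$ whose only edge in $S$ is $uv$. It
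gives a member of $\mathcal A(w,w')$. If $C'$ does not meet $W$, take a
short path inside $C$ from some $w\in W$ to $x$. Take also a short path
that runs inside $C$ from some $w'\in W$ to $u$, crosses $uv$, and runs
inside $C'$ to $y$. Together with $\{x,y\}$, these paths give a member of
$\mathcal B(w,w')$ whose only pair in $S$ is $uv$.

In both cases, there is a family that is hit by $S$ but not by
$S\setminus\{uv\}$. The same is then true of the reduced family, so
$uv\in Y$. This proves the claim.

It is therefore safe to merge the ends of every edge outside $Y$. At most
$|Y|$ edges remain, and Step~\ref{step:isolated} leaves at most $2|Y|$
vertices. Finally, apply Lemma~\ref{lem:ordinary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
A disjoint union of paths $H$ is an induced subgraph of the path on
$2|V(H)|$ vertices, so Lemma~\ref{lem:paths} applies. The support graph of
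its output is complete, and thus has no induced copy of $H$.

Any other $H$ contains a cycle or an induced claw $K_{1,3}$. In each case
we transform an arbitrary ordinary instance without changing $k$ or the
answer. All pairs not mentioned below are zero pairs.

If $H$ contains a cycle, replace each pair of the support graph by a path
of the support graph with $|V(H)|$ new internal vertices. The last pair of
this path inherits the type and the weight of the old pair, and the others
are edges of weight $+\infty$. The new support graph has no cycle with at
most $|V(H)|$ vertices.

If $H$ contains an induced claw, replace each vertex by a clique of edges
of weight $+\infty$, with one vertex for each incident pair of the support
graph. Move every such pair to the two vertices assigned to it. In the new
support graph, the neighborhood of each vertex consists of a clique and
one more vertex, so there is no induced claw.

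The result now follows from Theorem~\ref{thm:multicut} and
Lemma~\ref{lem:member}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The edge-cut method of Cao and Chen needs only that no large set of
vertices is entirely free of information. Under this condition, the
connectivity inside a cluster grows with its size, and a cut argument
gives a linear kernel. The proof of Lemma~\ref{lem:bound} uses only that
positive weights are at least $1$, so the bound of $14tk$ vertices also
holds for rational weights with this property. We have not optimized the
constant, and for $t=1$ the bound $2k$ of \cite{CC} is better.

The lower bound comes from a different feature of the problem. A test path
can be cut off from both $a$ and $b$ at a constant cost, and this disables
arbitrarily many conflicts at once. It would be interesting to know which
other cut problems allow such a switch. Since {\sc edge multicut} reduces
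to {\sc vertex multicut} without changing $k$ (see \cite{CLLPTX}), both
lower bounds apply to the vertex version as well.

We leave two questions on subexponential time. The first is whether the
instances of Lemma~\ref{lem:paths} are subexponential when {\sc 3-sat} is.
A positive answer would make Theorem~\ref{thm:induced} a dichotomy for
running time too. The second concerns the growth of $t$. The algorithm of
Section~\ref{sec:subexp} treats $t$ as a constant, while
Lemma~\ref{lem:reduction} may produce zero cliques of size exponential in
$k/h^2$. We do not know what happens when $t$ is polynomial in $k$.

\end{document}
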